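# On extrema of stable processes and harmonic functions in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Kuznetsov's double gamma formulas for the Wiener–Hopf factor and for the Mellin transform of the supremum of a stable process. The logarithm of the Wiener–Hopf factor is harmonic in $(\ln z,\pi\rho)$, where $\rho$ is the positivity parameter, and is elementary at $\rho=0$ and $\rho=1$. The argument of the Mellin transform is determined on two vertical lines by a symmetry and by the arcsine law. Both formulas then follow from the maximum principle in a strip.

*MSC2020 subject classification:* 60G52.

## 1. Introduction

For Brownian motion, the law of the supremum is an immediate consequence of the reflection principle. For the other stable processes it took much longer to find. Darling [7] and Heyde [12] expressed the Wiener–Hopf factor as an integral, and Doney [9] evaluated this integral for a dense set of parameters. Kuznetsov [13] settled the general case by writing the Wiener–Hopf factor (his Theorem 4) and the Mellin transform of the supremum (his Theorem 8) in terms of the double gamma function. His argument passes through an elliptic-like function, infinite products for complex values of the stability index, and two quasi-periodicity relations.

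Each formula has since received a second proof. Kuznetsov and Pardo [15] obtained the Mellin transform from the Lamperti transformation, the recurrence for moments of exponential functionals, and the asymptotic expansion [6] of the double gamma function. Kuznetsov and Kwaśnicki [14] obtained the Wiener–Hopf factor from identities and asymptotics for the double sine function, together with a uniqueness theorem for the factorization.

Our aim is to show that both formulas solve a Dirichlet problem in a strip, and that this removes the need for all of these tools. As in [13, 14, 15], we compare the unknown function with an explicit candidate. Here the comparison is made on two lines only, and a crude growth bound finishes the proof.

We begin with notation. Let $X$ be a Lévy process started at zero, with characteristic exponent
$$
\Psi(u)=-\ln\mathbb E[e^{iuX_1}]=|u|^\alpha e^{\pi i\alpha(1/2-\rho)\operatorname{sgn}(u)},\qquad u\in\mathbb R .
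$$
We write $\hat\rho=1-\rho$ and take $(\alpha,\rho)$ in the admissible set
$$
\mathcal A=\{0<\alpha\le2,\ 0<\rho<1,\ \alpha\rho\le1,\ \alpha\hat\rho\le1\}.
$$
This covers all the processes of [13], as well as Brownian motion and Cauchy processes with drift. We have $\mathbb P(X_t>0)=\rho$ for $t>0$. A hat marks objects attached to the dual process $-X$, whose parameters are $(\alpha,\hat\rho)$.

Put $S_t=\sup_{0\le u\le t}X_u$, so that $S_t\overset d=t^{1/\alpha}S_1$, and let $\mathbf e$ be an independent exponential variable of mean one. The two functions to be computed are
$$
\phi(z)=\phi(z;\alpha,\rho)=\mathbb E[e^{-zS_{\mathbf e}}],\qquad \mathcal M(s)=\mathbb E[S_1^{\,s-1}].
$$

We rely on three classical results.

**(a) The Baxter–Donsker formula** ([3]; in this form, [17, Lemma 4.2]). For any Lévy process such that $\Psi(u)/u$ is integrable near zero,
$$
\ln\phi(z)=-\frac z{2\pi}\int_{\mathbb R}\frac{\ln(1+\Psi(u))}{u(u-iz)}\,du,\qquad z>0. \tag{1.1}
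$$
This is also the starting point of [13].

**(b) The generalized arcsine law** ([4, Section VI.3]). The time $T=\sup\{u<1:X_u=S_u\}$ has the $\mathrm{Beta}(\rho,\hat\rho)$ distribution.

**(c) Barnes's construction of the double gamma function** ([2]). For $\alpha>0$ there are real constants $a,b$ such that the entire function
$$
G(z)=G(z;\alpha)=\frac z\alpha\,e^{az+bz^2}\prod_{\substack{m,n\ge0\\(m,n)\ne(0,0)}}\Big(1+\frac z{m\alpha+n}\Big)e^{-\frac z{m\alpha+n}+\frac{z^2}{2(m\alpha+n)^2}} \tag{1.2}
$$
satisfies
$$
G(z+1)=\Gamma(z/\alpha)\,G(z),\qquad G(z+\alpha)=(2\pi)^{\frac{\alpha-1}2}\alpha^{\frac12-z}\,\Gamma(z)\,G(z). \tag{1.3}
$$

In Section 2 we compute $\phi$. In Section 3 we compute $\mathcal M$, without using the explicit formula for $\phi$. In Section 4 we deduce the finite products which form the second part of [13, Theorem 8].

## 2. Connecting the Wiener–Hopf factor with harmonic functions

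Our only uniqueness tool is the following standard form of the Phragmén–Lindelöf principle.

**Lemma 1.** *Let $u(x,y)$ be continuous in the strip $x_1\le x\le x_2$, harmonic inside it, and zero on both edges. If $u=O(e^{c|y|})$ for some $0\le c<\pi/(x_2-x_1)$, then $u\equiv0$.*

*Proof.* Take $c<c'<\pi/(x_2-x_1)$. The function
$$
h(x,y)=\cos\big(c'(x-\tfrac{x_1+x_2}2)\big)\cosh(c'y)
$$
is harmonic and exceeds a positive multiple of $e^{c'|y|}$ in the strip. Given $\varepsilon>0$, we therefore have $|u|\le\varepsilon h$ on the boundary of $[x_1,x_2]\times[-N,N]$ for all large $N$. By the maximum principle the same holds inside. Let $N\to\infty$ and then $\varepsilon\to0$. ∎

The growth of $G$ can be read off from its definition. By (1.2), $G$ is positive on $(0,\infty)$ and has no zeros in $\operatorname{Re}z>0$. In this half-plane
$$
(\ln G)'''(z)=2\sum_{m,n\ge0}(z+m\alpha+n)^{-3}.
$$
The sum is bounded for $\operatorname{Re}z\ge\delta>0$, so
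$$
\ln G(z)=O(1+|z|^3),\qquad \operatorname{Re}z\ge\delta. \tag{2.1}
$$

Next, for $v\in\mathbb R$ and $0<\theta<\pi$, let
$$
P_\theta(v)=\frac1\pi\operatorname{Re}\frac i{1+e^{v+i\theta}}=\frac1{2\pi}\,\frac{\sin\theta}{\cosh v+\cos\theta}.
$$
This is the Poisson kernel of the strip $0<\theta<\pi$ for the edge $\theta=\pi$. It is positive, even in $v$, and harmonic in $(v,\theta)$. Its total mass is $\theta/\pi$. Its first absolute moment $\int|v|P_\theta(v)\,dv$ is bounded and tends to zero at both ends of $(0,\pi)$.

**Proposition 1** (Darling's integral). *For $(\alpha,\rho)\in\mathcal A$ and $w\in\mathbb R$,*
$$
\ln\phi(e^w)=-\int_{\mathbb R}P_{\pi\rho}(v)\ln\big(1+e^{\alpha(w+v)}\big)\,dv. \tag{2.2}
$$

*Proof.* Put $z=e^w$ and $\beta=\pi(\rho-\frac12)$. The two half-lines in (1.1) give conjugate contributions, so
$$
\ln\phi(z)=-\frac1\pi\operatorname{Re}\int_0^\infty\ln\big(1+(ue^{-i\beta})^\alpha\big)\frac{z\,du}{u(u-iz)}.
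$$
Since $|\beta|<\pi/2$ and $\alpha|\beta|\le\pi/2$, the integrand is analytic between the rays $\arg u=0$ and $\arg u=\beta$. It is $O(|u|^{\alpha-1})$ at zero and $O(|u|^{-2}\ln|u|)$ at infinity. We may thus integrate along $u=ze^{v+i\beta}$, $v\in\mathbb R$. On this ray the logarithm equals $\ln(1+e^{\alpha(w+v)})$, and
$$
\frac{z\,du}{u(u-iz)}=\frac{i\,dv}{1+e^{v+i\pi\rho}}.
$$
Taking real parts gives (2.2). ∎

Formula (2.2) is classical [5, 7, 12], and the rotation used above can be found in [16, Section 2]. The right-hand side is real-analytic in $(\alpha,\rho)\in(0,\infty)\times(0,1)$. It therefore gives the analytic extension of $\phi$ to non-admissible parameters which is considered in [13], and we use it as the definition of $\phi$ there.

**Theorem 1** ([13, Theorem 4]). *Let $\alpha>0$ and $\rho\in(0,1)$. Then $\phi$ extends meromorphically from $(0,\infty)$ to $|\arg z|<\pi$, and*
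$$
\phi(z)=(2\pi\sqrt z)^{-\alpha\rho}\,
\frac{G\big(\frac12+\frac\alpha2(1+\rho+\frac{\ln z}{\pi i})\big)\,G\big(\frac12+\frac\alpha2(1+\rho-\frac{\ln z}{\pi i})\big)}
{G\big(\frac12+\frac\alpha2(1-\rho+\frac{\ln z}{\pi i})\big)\,G\big(\frac12+\frac\alpha2(1-\rho-\frac{\ln z}{\pi i})\big)}. \tag{2.3}
$$

*Proof.* The right-hand side is meromorphic in $|\arg z|<\pi$, so it suffices to take $z=e^w$ with $w$ real. Fix $\alpha$ and let $\theta=\pi\rho$ vary. Denote by $U(\theta,w)$ and $V(\theta,w)$ the logarithms of the left and right sides of (2.3).

By (2.2), $U$ is the Poisson integral of the $\alpha$-Lipschitz function $f(w)=-\ln(1+e^{\alpha w})$. Thus it is harmonic for $0<\theta<\pi$, and
$$
\Big|U(\theta,w)-\frac\theta\pi f(w)\Big|\le\alpha\int_{\mathbb R}|v|P_\theta(v)\,dv .
$$
Hence $U=O(1+|w|)$, and $U$ extends continuously to the edges, with $U(0,w)=0$ and $U(\pi,w)=f(w)$.

On the other side,
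$$
V(\theta,w)=-\frac{\alpha\theta}\pi\Big(\ln2\pi+\frac w2\Big)+2\ln\Big|\frac{G(\zeta_+)}{G(\zeta_-)}\Big|,\qquad
\zeta_\pm=\frac{1+\alpha}2+\frac\alpha{2\pi}(\pm\theta+iw).
$$
For $0\le\theta\le\pi$ we have $\operatorname{Re}\zeta_\pm\ge\frac12$. So $V$ is harmonic on the closed strip, and $V=O(1+|w|^3)$ by (2.1). Clearly $V(0,w)=0$. At $\theta=\pi$ we have $\zeta_-=\frac12+\frac{i\alpha w}{2\pi}$ and $\zeta_+=\zeta_-+\alpha$. From (1.3) and $|\Gamma(\frac12+iy)|^2=\pi/\cosh(\pi y)$ we get
$$
e^{V(\pi,w)}=(2\pi)^{-\alpha}e^{-\alpha w/2}\cdot\frac{(2\pi)^{\alpha-1}\,\pi}{\cosh(\alpha w/2)}=\frac1{1+e^{\alpha w}}.
$$
Thus $U-V$ vanishes on both edges, and Lemma 1 gives $U=V$. ∎

For $\alpha<1$ the two edges have a probabilistic meaning. At $\rho=0$ the process decreases and $\phi=1$, while at $\rho=1$ it increases and $\phi(z)=1/(1+z^\alpha)$. For all other $\rho$, the function $\ln\phi$ is the harmonic interpolation between these two trivial cases.

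## 3. Mellin transform of the supremum and the arcsine law

We now come to the main result.

**Theorem 2** ([13, Theorem 8]). *Let $(\alpha,\rho)\in\mathcal A$. The expectation $\mathcal M(s)$ converges for $1-\alpha\rho<\operatorname{Re}s<1+\alpha\hat\rho$ and extends to a meromorphic function on $\mathbb C$, given by*
$$
\mathcal M(s)=\alpha^{s-1}\,\frac{G(\alpha\rho)}{G(\alpha\hat\rho+1)}\,\frac{G(\alpha\hat\rho+2-s)}{G(\alpha\rho-1+s)}\,\frac{G(\alpha-1+s)}{G(\alpha+1-s)}. \tag{3.1}
$$

It is convenient to work with $\mu(s)=\mathcal M(s+1)=\mathbb E[S_1^s]$. Note that $S_1>0$ almost surely. Indeed, $\mathbb P(S_t>0)$ is at least $\rho$ and does not depend on $t$, so it equals one by Blumenthal's zero–one law. We need two facts about $\mu$.

**Lemma 2.** *In the strip $\Omega=\{-\alpha\rho<\operatorname{Re}s<\alpha\hat\rho\}$ the expectations $\mu(s)$ and $\hat\mu(-s)$ converge absolutely, and*
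$$
\mu(s)\,\hat\mu(-s)=\frac{\sin(\pi\rho)}{\sin(\pi(\rho+s/\alpha))}. \tag{3.2}
$$

*Proof.* Fix $t\in(0,1)$ and put
$$
A=\sup_{0\le u\le t}(X_u-X_t),\qquad B=\sup_{t\le u\le1}(X_u-X_t).
$$
These variables are independent. By time reversal and scaling, $A\overset d=t^{1/\alpha}\hat S_1$ and $B\overset d=(1-t)^{1/\alpha}S_1$. If $B>A$, the process sets a new record after time $t$. If $B<A$, it does not return to its running supremum during $(t,1)$. Hence
$$
\mathbb P(B>A)\le\mathbb P(T>t)\le\mathbb P(B\ge A).
$$
Let $Q=(S_1/\hat S_1)^\alpha$, where the two suprema are taken independent, and let $r=t/(1-t)$. The last display reads
$$
\mathbb P(Q>r)\le\mathbb P\Big(\frac T{1-T}>r\Big)\le\mathbb P(Q\ge r).
$$
The outer terms agree for all but countably many $r>0$, so $Q\overset d=T/(1-T)$. By the arcsine law, for $s\in\Omega$,
$$
\mathbb E[Q^{s/\alpha}]=\frac{\Gamma(\rho+s/\alpha)\,\Gamma(\hat\rho-s/\alpha)}{\Gamma(\rho)\,\Gamma(\hat\rho)}=\frac{\sin(\pi\rho)}{\sin(\pi(\rho+s/\alpha))}.
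$$
For real $s$ the left-hand side is the product of the positive quantities $\mu(s)$ and $\hat\mu(-s)$, so both are finite. Independence then gives (3.2) throughout $\Omega$. ∎

**Lemma 3.** *The function $\Gamma(s)\Gamma(1-s/\alpha)\mu(-s)$ is real on the line $\operatorname{Re}s=\alpha\rho/2$.*

*Proof.* The kernel $P_{\pi\rho}$ is even and has mass $\rho$, so (2.2) can be rewritten as
$$
e^{\alpha\rho w/2}\phi(e^w)=\exp\Big(-\int_{\mathbb R}P_{\pi\rho}(v)\ln\Big(2\cosh\frac{\alpha(w+v)}2\Big)dv\Big).
$$
This function of $w$ is even. Since $\phi\le1$, it is at most $e^{-\alpha\rho|w|/2}$. Its Fourier transform therefore exists and is real. For $s=\alpha\rho/2+iy$, Fubini's theorem and the identity $S_{\mathbf e}\overset d=\mathbf e^{1/\alpha}S_1$ show that this transform equals
$$
\int_0^\infty z^{s-1}\phi(z)\,dz=\Gamma(s)\,\mathbb E[S_{\mathbf e}^{-s}]=\Gamma(s)\,\Gamma(1-s/\alpha)\,\mu(-s).\qquad∎
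$$

*Proof of Theorem 2.* Put $D(z)=G(1+\alpha-z)/G(z)$. We must show that $\mu=H$ in $\Omega$, where
$$
H(s)=\alpha^s\,\frac{D(\alpha\rho+s)}{D(\alpha\rho)}\,\frac{G(\alpha+s)}{G(\alpha-s)}. \tag{3.3}
$$

First we check that $H$ has the properties stated in Lemmas 2 and 3. The first equation in (1.3) gives
$$
D(z)D(\alpha-z)=\Gamma(z/\alpha)\,\Gamma(1-z/\alpha)=\frac\pi{\sin(\pi z/\alpha)},
$$
and hence
$$
H(s)\hat H(-s)=\frac{D(\alpha\rho+s)\,D(\alpha\hat\rho-s)}{D(\alpha\rho)\,D(\alpha\hat\rho)}=\frac{\sin(\pi\rho)}{\sin(\pi(\rho+s/\alpha))}. \tag{3.4}
$$
The same equation gives $\Gamma(1-s/\alpha)G(\alpha-s)=G(1+\alpha-s)$. Applying the second equation in (1.3) to $G(\alpha+s)$, we find that for some constant $C>0$
$$
\Gamma(s)\,\Gamma(1-s/\alpha)\,H(-s)=C\,D(s)\,D(\alpha\rho-s). \tag{3.5}
$$
On the line $\operatorname{Re}s=\alpha\rho/2$ this equals $C|D(s)|^2>0$.

Now let $R=\mu/H$. For $s\in\Omega$ all arguments of $G$ in (3.3) have positive real part, and $\mu(s)\ne0$ by (3.2). Thus $R$ is analytic and zero-free in $\Omega$, and it is positive at real points. Let $L=\ln R$ be the branch which is real at those points. Since $R(0)=1$, we have $L(0)=0$.

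By Lemma 3 and (3.5), $R$ is real on the line $\operatorname{Re}s=-\alpha\rho/2$. Likewise, $\hat R$ is real on $\operatorname{Re}s=-\alpha\hat\rho/2$. But $R(s)\hat R(-s)=1$ by (3.2) and (3.4). Therefore $R$ is real on both edges of the strip
$$
\Sigma=\{-\alpha\rho/2\le\operatorname{Re}s\le\alpha\hat\rho/2\},
$$
which has width $\alpha/2$. On each edge $\operatorname{Im}L$ is continuous, takes values in $\pi\mathbb Z$, and vanishes at the real point. So it vanishes on the whole edge.

It remains to bound $L$ for $s=x+iy\in\Sigma$. By (2.1), $\ln H(s)=O(1+|y|^3)$. The expectations $\mu'(s)=\mathbb E[S_1^s\ln S_1]$ and $\hat\mu(-s)$ are bounded on $\Sigma$, because it is a closed substrip of $\Omega$. Hence (3.2) gives
$$
\frac{\mu'(s)}{\mu(s)}=\mu'(s)\,\hat\mu(-s)\,\frac{\sin(\pi(\rho+s/\alpha))}{\sin(\pi\rho)}=O(e^{\pi|y|/\alpha}).
$$
Integrating vertically from the real axis, we obtain $L(s)=O(e^{\pi|y|/\alpha})$.

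In a strip of width $\alpha/2$, Lemma 1 allows any exponent below $2\pi/\alpha$. So $\operatorname{Im}L\equiv0$ in $\Sigma$. The analytic function $L$ is then constant, and $L\equiv L(0)=0$. ∎

Neither of the two lemmas is new. The identity $Q\overset d=T/(1-T)$ is Doney's factorization of the arcsine law [8, Theorem 3], which he obtained by random walk approximation; see [1] for a proof using exponential functionals. The evenness in Lemma 3 is the identity $\phi(1/z)=z^{\alpha\rho}\phi(z)$ of Fourati [10] (see also [11, 13]). The relation between $\mu$ and the Mellin transform of $\phi$ goes back to Darling [7]. Our contribution is the observation that these two facts already determine the law of the supremum.

Identity (3.2) does most of the work. It supplies the strip of convergence, the absence of zeros, the second boundary condition and the growth bound. For this reason no recurrence for the moments is needed, and $\mu$ is only ever used where the expectation converges.

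## 4. Finite product representation for Doney's classes

**Definition 1** ([9]). For integers $k,l$, the process $X$ belongs to the class $\mathcal C_{k,l}$ if $\rho+k=l/\alpha$.

When $\alpha=m/n$ in lowest terms, the pair $(k,l)$ is not unique, and following [13] we choose $0\le k<n$ and $1\le l<m$. With this convention, none of the factors $\sin(\pi j/\alpha)$ and $\sin(\pi\alpha j)$ below vanishes. Since $0<\rho<1$, either $l>0$ and $k\ge0$, or $l<0$ and $k<0$.

**Corollary 1** ([13, Theorem 8]). *Let $X\in\mathcal C_{k,l}$. If $l>0$, then*
$$
\mathcal M(s)=\frac{\Gamma(s)}{\Gamma(1-\frac{1-s}\alpha)}\prod_{j=1}^{l-1}\frac{\sin(\frac\pi\alpha(s-1+j))}{\sin(\frac{\pi j}\alpha)}\prod_{j=1}^{k}\frac{\sin(\pi\alpha j)}{\sin(\pi(1-s+\alpha j))}.
$$
*If $l<0$, then*
$$
\mathcal M(s)=\frac{\Gamma(1+\frac{1-s}\alpha)}{\Gamma(2-s)}\prod_{j=1}^{|k|-1}\frac{\sin(\pi(s-1+\alpha j))}{\sin(\pi\alpha j)}\prod_{j=1}^{|l|}\frac{\sin(\frac{\pi j}\alpha)}{\sin(\frac\pi\alpha(1-s+j))}.
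$$

*Proof.* Write $\simeq$ for equality of meromorphic functions up to a nonzero constant factor. By (1.3) and the reflection formula for the gamma function,
$$
D(z+1)\simeq\sin(\pi z/\alpha)\,D(z),\qquad D(z+\alpha)\simeq\sin(\pi z)\,D(z).
$$
We apply these relations to $D(\alpha\rho+s)=D(s+l-k\alpha)$ in (3.3).

If $l>0$, they give
$$
D(\alpha\rho+s)\simeq D(s+1)\,\frac{\prod_{j=1}^{l-1}\sin(\pi(s+j)/\alpha)}{\prod_{j=1}^{k}\sin(\pi(\alpha j-s))},
$$
while by (1.3)
$$
\alpha^sD(s+1)\frac{G(\alpha+s)}{G(\alpha-s)}=\alpha^s\frac{G(\alpha+s)}{G(1+s)}\simeq\frac{\Gamma(1+s)}{\Gamma(1+s/\alpha)}.
$$

If $l<0$, they give
$$
D(\alpha\rho+s)\simeq D(s+\alpha)\,\frac{\prod_{j=1}^{|k|-1}\sin(\pi(s+\alpha j))}{\prod_{j=1}^{|l|}\sin(\pi(j-s)/\alpha)},
$$
while by (1.3)
$$
\alpha^sD(s+\alpha)\frac{G(\alpha+s)}{G(\alpha-s)}=\alpha^s\frac{G(1-s)}{G(\alpha-s)}\simeq\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)}.
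$$

In each case this identifies $\mu=H$ up to a constant, which is fixed by $\mu(0)=1$. Replacing $s$ by $s-1$ gives the stated formulas. ∎
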